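\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Supertraces, Odd Delta-Functions and Recurrence Relations]{Supertraces, Odd Delta-Functions and Recurrence Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\gl}{\mathfrak{gl}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Khudaverdian and Voronov that, for an
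even operator $A$ in a $p|q$-dimensional superspace, the differences of the
traces in exterior powers and dual exterior powers obey a recurrence relation of
period $q$. The usual proof rests on the diagonalization of a generic
supermatrix. We replace it by the fact that a product of odd elements is
annihilated by each of its factors. The coefficients of the relation come out as
explicit Berezin integrals. The vanishing of Hankel determinants, the formula for
the Berezinian in terms of traces, and the relations in the Grothendieck ring all
follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
The subject of this paper is the sequence
\begin{equation*}
 \gamma_k=\Tr\Lambda^kA-\Tr\Sigma^{k+q}A\,,\qquad k\in\Z\,,
\end{equation*}
attached to an even invertible operator $A$ in a superspace $V$ of dimension
$p|q$. Here $\Sigma^kV=\Ber V\otimes\Lambda^{p-k}V^*$. We give a new proof of the
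main theorem of Khudaverdian and Voronov~\cite{kv}, in the following form
(Theorem~\ref{thmmain}).

For every such $A$ and every $k\in\Z$,
\begin{equation*}
 \beta_0\gamma_{k+q}+\ldots+\beta_q\gamma_k=0
 \qquad\text{and}\qquad
 \begin{vmatrix}
  \gamma_k&\dots&\gamma_{k+q}\\
  \dots&\dots&\dots\\
  \gamma_{k+q}&\dots&\gamma_{k+2q}
 \end{vmatrix}=0\,,
\end{equation*}
where the $\beta_j$ are explicit polynomials in the entries of $A$, independent
of $k$. The extreme coefficients $\beta_0$ and $\beta_q$ are invertible as soon
as the resultant of the characteristic polynomials of the two diagonal blocks of
$A$ is invertible. This covers the operators in general position considered
in~\cite{kv}.

The proof occupies Sections~\ref{sectri} and~\ref{secmain}. Afterwards we deduce
the expression of $\Ber A$ as a ratio of Hankel determinants
(Theorem~\ref{thmber}) and the relations in the Grothendieck ring of $\GL(V)$
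(Theorem~\ref{thmgroth}).

\subsection{Motivation and background.}
When $q=0$, the theorem says that $\gamma_k=0$. This is the classical duality
between the minors of $A$ and those of $A^{-1}$. For $q>0$ the Hankel identity
for $k>p-q$, which involves exterior powers only, is due to Kantor and
Trishin~\cite{kt}. The relation for all $k$ was found in~\cite{kv}.

The proof in~\cite{kv} (see also~\cite{kv2}) combines three facts about the
function $\Ber(1+zA)$: Schmitt's expansion at zero~\cite{schmitt}, an expansion
at infinity derived from it, and a presentation as a fraction with numerator of
degree $p$ and denominator of degree $q$. The first and the third are checked on
diagonal matrices. Later treatments, by Sergeev~\cite{sergeev} and by Ekanayaka
and Shemyakova~\cite{es}, also compute with eigenvalues.

The substantial step in this approach is the passage from diagonal matrices to
arbitrary ones. The definition of the Berezinian gives only a power of
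$\det(1+zA_{11})$ as a denominator, and for some matrices a denominator of degree
$q$ does not exist (Example~\ref{exone}). One therefore appeals to Berezin's
theorem that a generic supermatrix is diagonalizable~\cite{berezin}, and then to
density. Diagonalizability is proved by bringing the numerical part of the matrix
to normal form and removing the off-diagonal entries by successive approximations
modulo powers of the nilpotent ideal; see~\cite[\S1.3]{shander}. Another route,
through the Grothendieck ring as in~\cite[\S7]{kv}, needs the fact that classes
of representations are determined by their restrictions to the even subgroup.
This comes from highest weight theory (cf.~\cite{sv}).

Our proof uses neither of these theorems, nor any of the three facts about
$\Ber(1+zA)$. For a block triangular matrix the statement is ordinary linear
algebra. To make $A$ block triangular one would have to solve $pq$ equations
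$\Theta_{\alpha i}=0$, and \emph{we do not solve them}. Their left-hand sides are
odd, so multiplication by $\prod\Theta_{\alpha i}$ has the effect of imposing
them, whether or not they have a solution. The only properties of supermatrices
needed are the invariance of the trace and the multiplicativity of the
Berezinian, which already enter the definition of $\gamma_k$.

Several ingredients are borrowed. The subtraction of two series with a common
denominator in Section~\ref{sectri} is the idea of~\cite{kv}, and so is the way
Theorem~\ref{thmber} is read off from a Hankel determinant. Conjugation by a block
unipotent matrix and the operator $\xi\mapsto\xi A_{00}-A_{11}\xi$ appear in the
proof of diagonalizability~\cite{shander}. That an odd variable is its own
delta-function is a basic property of the Berezin integral~\cite{berezin}.
Integrating the delta-function of a condition over a group is the device of
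Faddeev and Popov~\cite{fp}; in our situation it is a matrix analog of the
induction that produces Kac modules~\cite{kac}. We have not found it applied to
these identities before.

\subsection{Notation.}
The ground ring $\cR$ is any supercommutative ring containing $1/2$, and `space'
means `free module'. Operators are identified with even matrices
$A=\left(\begin{smallmatrix}A_{00}&A_{01}\\A_{10}&A_{11}\end{smallmatrix}\right)$
acting on columns. Such a matrix is invertible exactly when $A_{00}$ and $A_{11}$
are. We write $\Tr$ for the supertrace and $\tr$ for the ordinary trace. As
in~\cite{kv},
\begin{equation*}
 c_k=c_k(A)=\Tr\Lambda^kA\,,\qquad
 c_k^*=\Tr\Sigma^{k+q}A=\Ber A\cdot c_{p-q-k}(A^{-1})\,,
\end{equation*}
so that $\gamma_k=c_k-c_k^*$, with $c_k=0$ for $k<0$ and $c_k^*=0$ for $k>p-q$.
These quantities are invariant under conjugation and commute with homomorphisms
of the ground ring.

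\section{Traces for a Block Triangular Matrix}\label{sectri}

Suppose that $A=\left(\begin{smallmatrix}X&*\\0&Y\end{smallmatrix}\right)$. The
space $\Lambda^kV$ has a basis of monomials in the basis vectors of $V$, where
the even vectors anticommute and the odd vectors commute with each other. The
operator $\Lambda^kA$ does not increase the number $j$ of odd factors in a
monomial. Thus it is block triangular too, with diagonal blocks
$\Lambda^{k-j}X\otimes S^jY$ acting on monomials of parity $j$. Hence
$c_k=\sum_j(-1)^j\tr\Lambda^{k-j}X\cdot\tr S^jY$. The classical
formulae~\eqref{eqclassical} for the ordinary matrices $X$ and $Y$ turn this into
\begin{equation}\label{eqplus}
 \det(1+zY)\sum_k c_kz^k=\det(1+zX)\,.
\end{equation}

Let $A$ be invertible. Write~\eqref{eqplus} for $A^{-1}$ and $z^{-1}$, and
multiply it by $(z^q\det Y)(z^{p-q}\Ber A)=z^p\det X$. The result is
\begin{equation}\label{eqminus}
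 \det(1+zY)\sum_k c_k^*z^k=\det(1+zX)\,.
\end{equation}
Subtracting~\eqref{eqminus} from~\eqref{eqplus} and taking the coefficient of
$z^{k+q}$, we obtain the following.

\begin{prop}\label{proptri}
For an invertible block triangular matrix with diagonal blocks $X$ and $Y$,
\begin{equation*}
 \sum_{j=0}^q\gamma_{k+q-j}\,\tr\Lambda^jY=0\qquad\text{for all $k\in\Z$}.
\end{equation*}
\qed
\end{prop}

\section{Recurrence Relations for an Arbitrary Operator}\label{secmain}

Now let $A$ be any even invertible matrix. Adjoin to $\cR$ odd variables
$\xi_{\alpha i}$ forming a $q\times p$ matrix $\xi$, and conjugate:
\begin{gather*}
 \begin{pmatrix}1&0\\ \xi&1\end{pmatrix}A
 \begin{pmatrix}1&0\\ -\xi&1\end{pmatrix}=
 \begin{pmatrix}X&A_{01}\\ \Theta&Y\end{pmatrix},\\[3pt]
 X=A_{00}-A_{01}\xi\,,\qquad Y=A_{11}+\xi A_{01}\,,\\
 \Theta=A_{10}+\xi A_{00}-A_{11}\xi-\xi A_{01}\xi\,.
\end{gather*}
This does not change the $\gamma_k$. Modulo the ideal $J\subset\cR[\xi]$
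generated by the entries of $\Theta$, the new matrix is block triangular. So
Proposition~\ref{proptri}, applied over the ring $\cR[\xi]/J$, gives
\begin{equation}\label{eqinJ}
 \sum_{j=0}^q\gamma_{k+q-j}\,\tr\Lambda^jY\in J\,.
\end{equation}

\emph{The entries of $\Theta$ are odd and so have zero squares. Therefore their
product $\delta=\prod\Theta_{\alpha i}$ annihilates $J$.} Multiply~\eqref{eqinJ}
by $\delta$ and take the Berezin integral, that is, the left coefficient of the
monomial $\prod\xi_{\alpha i}$ (the two products being ordered in the same way).
Since the $\gamma_k$ do not depend on $\xi$, we get
\begin{equation}\label{eqrec}
 \beta_0\gamma_{k+q}+\ldots+\beta_q\gamma_k=0\,,\qquad\text{where}\quad
 \beta_j=\int\tr\Lambda^jY\cdot\delta\;D\xi\,.
\end{equation}
The $\beta_j$ are even polynomials in the entries of $A$.

To see that this relation is not empty, reduce it modulo the nilpotent ideal
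generated by the entries of $A_{01}$ and $A_{10}$. Then $Y$ becomes $A_{11}$, and
$\delta$ becomes a product of $pq$ linear forms in $pq$ anticommuting variables.
Such a product is $\prod\xi_{\alpha i}$ times the determinant of the forms. Thus,
up to nilpotents,
\begin{equation}\label{eqbody}
 \beta_0\equiv\rho\,,\qquad \beta_q\equiv\rho\det A_{11}\,,\qquad
 \rho:=\det\bigl(\xi\mapsto\xi A_{00}-A_{11}\xi\bigr).
\end{equation}
The determinant $\rho$ is the resultant of the characteristic polynomials of the
ordinary matrices $A_{00}$ and $A_{11}$ (see the Appendix).

Finally, take any integers $k_0,\ldots,k_q$ and put
$H=\det(\gamma_{k_i+j})_{i,j=0}^q$. By~\eqref{eqrec} this matrix kills the column
$(\beta_q,\ldots,\beta_0)$, so $\beta_0H=0$. We claim that $H=0$. It suffices to
treat the universal matrix, whose entries are free variables, over the ring $\cU$
obtained from the polynomial ring over $\Z[1/2]$ in these variables by inverting
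$\det A_{00}$ and $\det A_{11}$. This ring is a Grassmann algebra over an integral
domain. The polynomial $\rho$ belongs to that domain and is nonzero, as it equals
$1$ for $A_{00}=1$, $A_{11}=0$. Hence it is not a zero divisor in $\cU$. Since
$\rho-\beta_0$ is nilpotent, $\rho^nH=(\rho-\beta_0)^nH=0$ for large $n$, and so
$H=0$.

This completes the proof of the main theorem.

\begin{thm}\label{thmmain}
Let $A$ be an even invertible operator in a $p|q$-dimensional space, and let
$\gamma_k=\Tr\Lambda^kA-\Tr\Sigma^{k+q}A$.

{\rm(1)} Relation~\eqref{eqrec} holds for all $k\in\Z$. If $\rho$ is invertible,
then so are $\beta_0$ and $\beta_q$, and $\gamma_k$ is a recurrent sequence of
period $q$ with the coefficients $b_j=\beta_j/\beta_0$.

{\rm(2)} With no assumption on $\rho$, one has $\det(\gamma_{k_i+j})_{i,j=0}^q=0$
for all integers $k_0,\ldots,k_q$. In particular, all Hankel determinants
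$\det(\gamma_{k+i+j})_{i,j=0}^q$ vanish. \qed
\end{thm}

For $k>p-q$ we have $\gamma_k=c_k$, and the identities become polynomial in the
entries of $A$. The polynomial ring embeds in $\cU$, so invertibility can be
dropped.

\begin{coro}
For every even operator $A$ and all $k>p-q$,
\begin{equation*}
 \beta_0c_{k+q}+\ldots+\beta_qc_k=0\,,\qquad \det(c_{k+i+j})_{i,j=0}^q=0\,.
\end{equation*}
\end{coro}

\begin{ex}\label{exone}
Let $A=\left(\begin{smallmatrix}a&\varphi\\ \psi&d\end{smallmatrix}\right)$ be a
$1|1\times1|1$ matrix. Here $\delta=\psi+(a-d)\xi$ and $Y=d+\xi\varphi$, whence
\begin{equation*}
 \beta_0=a-d=c_1\,,\qquad \beta_1=d(a-d)+\varphi\psi=-c_2\,.
\end{equation*}
Relation~\eqref{eqrec} reads $c_1\gamma_{k+1}=c_2\gamma_k$. If $a=d=1$ and
$\varphi\psi\neq0$, then $\gamma_1=0$ and $\gamma_2=-\varphi\psi$, so no relation
$\gamma_{k+1}+b_1\gamma_k=0$ exists. Thus an assumption of general position is
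needed to make the leading coefficient equal to $1$, although~\eqref{eqrec} and
the Hankel identities require none.
\end{ex}

\begin{Rem}
The facts from which~\cite{kv} starts can be recovered by the same step. Put
$\alpha(z)=\int\det(1+zX)\,\delta\,D\xi$ and $\beta(z)=\sum\beta_jz^j$. Modulo $J$
we have both~\eqref{eqplus} and $\det(1+zY)\Ber(1+zA)=\det(1+zX)$. Multiplying by
$\delta$ and integrating gives
\begin{equation*}
 \beta(z)\Ber(1+zA)=\alpha(z)=\beta(z)\sum_kc_kz^k\,.
\end{equation*}
So for invertible $\rho$ the function $\Ber(1+zA)$ is a fraction with the
denominator $1+b_1z+\ldots+b_qz^q$ and a numerator of degree at most $p$, as
in~\cite{kv}. Cancelling $\beta(z)$ over $\cU$ gives Schmitt's expansion for every
$A$.
\end{Rem}

\section{Berezinian as a Ratio of Hankel Determinants}\label{secber}

Consider the Hankel determinant of Theorem~\ref{thmmain} with $k=p-q$. Its corner
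entry is $\gamma_{p-q}=c_{p-q}-\Ber A$, and in all the other entries
$\gamma_n=c_n$. By linearity in the first row, its vanishing means that
\begin{equation}\label{eqber}
 \begin{vmatrix}
  c_{p-q}&\dots&c_p\\ \dots&\dots&\dots\\ c_p&\dots&c_{p+q}
 \end{vmatrix}
 =\Ber A\cdot
 \begin{vmatrix}
  c_{p-q+2}&\dots&c_{p+1}\\ \dots&\dots&\dots\\ c_{p+1}&\dots&c_{p+q}
 \end{vmatrix}.
\end{equation}
For the universal matrix both sides lie in the subring of $\cU$ where only
$\det A_{11}$ is inverted. Hence~\eqref{eqber} holds whenever $A_{11}$ is
invertible.

Denote the determinant on the right by $\Delta$, and suppose that $\rho$ is
invertible as well. Pass to any residue field of $\cR$. All odd elements vanish
there, so~\eqref{eqplus} gives $\sum c_kz^k=\det(1+zA_{00})/\det(1+zA_{11})$. The
denominator has degree exactly $q$, and it is coprime to the numerator because
$\rho\neq0$. By Proposition~\ref{proppade} of the Appendix, $\Delta\neq0$ in this
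field. As the residue field was arbitrary, $\Delta$ is invertible in $\cR$. We
have proved the following.

\begin{thm}\label{thmber}
Identity~\eqref{eqber} holds for every even matrix with invertible $A_{11}$. If
$\rho$ is also invertible, then so is the determinant on the right, and
\begin{equation*}
 \Ber A=\frac{\det\bigl(\Tr\Lambda^{p-q+i+j}A\bigr)_{i,j=0}^{q}}
             {\det\bigl(\Tr\Lambda^{p-q+2+i+j}A\bigr)_{i,j=0}^{q-1}}\,.
\end{equation*}
\qed
\end{thm}

\begin{Rem}
The recurrence relations with $k=p-q+2,\ldots,p+1$ form a linear system for
$b_q,\ldots,b_1$ with the determinant $\Delta$. So the normalized coefficients in
Theorem~\ref{thmmain} are unique, and they coincide with those of~\cite{kv}.
\end{Rem}

\section{From Traces to the Grothendieck Ring}\label{secgroth}

Let $V$ be a complex superspace. We work in the Grothendieck ring of
finite-dimensional algebraic representations of $\GL(V)$, with the relations
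given by short exact sequences. Let $\Pi$ be the class of the odd trivial line,
regard $\Ber V$ as an even line, and set
\begin{equation*}
 \Gamma_k=\Lambda^kV-(-\Pi)^q\,\Sigma^{k+q}V\,.
\end{equation*}
The trace of $A$ on $\Gamma_k$ is $\gamma_k$. To lift Theorem~\ref{thmmain} we use
a textbook fact~\cite[\S7]{lam}: if every element of an associative complex
algebra has equal ordinary traces in two finite-dimensional modules, then these
modules have the same composition factors, counted with multiplicities.

Let $h=\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)\in\gl(V)$. Call a
representation \emph{balanced} if its parity operator is $(-1)^h$. The
representations $V$, $V^*$ and $\Pi^q\Ber V$ are balanced, and the property passes
to sums, tensor products and quotients. So any polynomial with integer
coefficients in the $\Gamma_k$ is a difference of two balanced representations.

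\begin{prop}\label{propchar}
Suppose that $M$ and $N$ are balanced and that $\Tr_MA=\Tr_NA$ for all even
invertible matrices $A$ over all supercommutative $\CC$-algebras. Then $M=N$ in
the Grothendieck ring.
\end{prop}

\begin{proof}
Take $A=(1+t_1x_1)\cdots(1+t_nx_n)$, where $x_i\in\gl(V)$ are homogeneous and
$t_i$ are parameters of the same parities with $t_i^2=0$. The coefficient of
$t_1\cdots t_n$ shows that $\Tr_Mu=\Tr_Nu$ for $u=x_1\cdots x_n$, hence for all
$u$ in the enveloping algebra. The parity operator of $M\oplus N$ is a polynomial
$f(h)$. Replacing $u$ by $f(h)u$ we get $\tr_Mu=\tr_Nu$, so $M$ and $N$ have the
same composition factors as ungraded modules. Because the parity is $f(h)$, all
submodules are graded and all isomorphisms between subquotients are even. Because
$\GL(V)$ is connected, they are subrepresentations and isomorphisms of
representations.
\end{proof}

Apply this to the determinants in Theorem~\ref{thmmain}. Next write
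$V=U\oplus\Pi W$ with $U$ and $W$ purely even. The proof of
Proposition~\ref{propchar} works equally for the subgroup $\GL(U)\times\GL(W)$,
whose Lie algebra contains $h$. For this subgroup $\Pi^j\Lambda^jW$ is balanced,
and the required equality of traces is Proposition~\ref{proptri}. Together these
give Theorems~4 and~5 of~\cite{kv}.

\begin{thm}\label{thmgroth}
In the Grothendieck ring of $\GL(V)$,
\begin{equation*}
 \det(\Gamma_{k+i+j})_{i,j=0}^q=0\qquad\text{for all $k\in\Z$}.
\end{equation*}
In particular, $\det(\Lambda^{k+i+j}V)_{i,j=0}^q=0$ for $k>p-q$. After restriction
to $\GL(U)\times\GL(W)$ one has
$\sum_{j=0}^q(-\Pi)^j\Lambda^jW\cdot\Gamma_{k+q-j}=0$ for all $k\in\Z$. \qed
\end{thm}

\begin{ex}
For $\dim V=1|1$ and $k=-1$ the Hankel identity reads
\begin{equation*}
 \Pi\Ber V\otimes V^*\otimes V=(1+\Pi\Ber V)^2\,.
\end{equation*}
Odd elements of $\gl(V)$ act nontrivially on the left and trivially on the right.
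So the two sides are not isomorphic, and exact sequences cannot be replaced by
direct sums in the definition of the ring.
\end{ex}

\appendix
\section{Elementary Facts on Ordinary Matrices and Fractions}

Everything here is classical and involves no odd variables. For square matrices
$X$ and $Y$ over a commutative ring,
\begin{equation}\label{eqclassical}
 \sum_iz^i\tr\Lambda^iX=\det(1+zX)\,,\qquad
 \sum_j(-z)^j\tr S^jY=\frac1{\det(1+zY)}\,.
\end{equation}
The second formula is MacMahon's master theorem. Coefficient by coefficient, both
are identities between integer polynomials in the matrix entries. So it is enough
to check them for complex matrices, which may be taken triangular, with diagonal
entries $\lambda_i$ and $\mu_\alpha$. In the monomial bases the two series are
then $\prod(1+z\lambda_i)$ and $\prod(1+z\mu_\alpha)^{-1}$. For such matrices the
operator $\xi\mapsto\xi X-Y\xi$ is triangular too, with the determinant
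$\prod(\lambda_i-\mu_\alpha)$. This identifies $\rho$ in~\eqref{eqbody} with the
resultant.

The next statement, used only in Section~\ref{secber}, is the standard uniqueness
argument for Pad\'e approximants.

\begin{prop}\label{proppade}
Let $P$ and $Q$ be coprime polynomials over a field, with $\deg P\leq p$,
$\deg Q=q$ and $Q(0)=1$. Let $P/Q=\sum c_kz^k$, where $c_k=0$ for $k<0$. Then
$\det(c_{p-q+2+i+j})_{i,j=0}^{q-1}\neq0$.
\end{prop}

\begin{proof}
Otherwise there is a nonzero polynomial $Q_1$ of degree less than $q$ such that
the series $Q_1P/Q$ has no terms of degrees $p+1,\ldots,p+q$. Let $P_1$ be the sum
of its terms of degree at most $p$. The polynomial $Q_1P-QP_1$ is divisible by
$z^{p+q+1}$ and has degree at most $p+q$, so it is zero. Then $Q$ divides $Q_1$,
which is impossible.
\end{proof}

\end{document}
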